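\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\gal}{Gal}
\newcommand{\mc}{\mathcal}
\newcommand{\Fbar}{\overline{\mathcal{F}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claimstar}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On computable field embeddings and permutations of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harrison-Trainor, Melnikov, and Miller on extending computable embeddings of a field to its algebraic closure. Finite permutations of roots take the place of their Henkin construction. The original statement fails for some imperfect fields, and we prove a corrected form for all computable fields. We also give a short proof of their theorem on extending automorphisms.
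\end{abstract}

\maketitle

\section{Introduction}

This note concerns the effective uniqueness of algebraic closures. A field is \emph{computable} if its domain is a computable set of natural numbers and its operations are computable. Harrison-Trainor, Melnikov, and Miller \cite{HMM} proved two main results on extending computable maps from such a field to its algebraic closure, one for embeddings and one for automorphisms. We obtain both from one elementary lemma on computably enumerable (c.e.) sets, together with textbook field theory.

\subsection{Embeddings into algebraically closed fields}

Let $\mc F$ be a computable field. A \emph{Rabin embedding} is a computable embedding $\imath\colon\mc F\to\Fbar$, where $\Fbar$ is computable, algebraically closed, and algebraic over $\imath(\mc F)$. One always exists \cite{Rabin}. Following \cite{HMM}, we say that an embedding $\beta$ \emph{$\imath$-extends} an embedding $\alpha$ when this triangle commutes:
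\[\xymatrix{
\Fbar\ar@{-->}[r]^{\beta} & \mc K\\
\mc F\ar[u]^{\imath}\ar[ur]_\alpha &
}\]
The field $\mc F$ has the \emph{computable extendability of embeddings property} if every computable embedding $\alpha$ into a computable algebraically closed field $\mc K$ has a computable $\imath$-extension.

A \emph{splitting algorithm} for $\mc F$ decides which polynomials in $\mc F[X]$ are reducible. A \emph{separable splitting algorithm} does so for separable polynomials, that is, those without repeated roots. For perfect fields the two notions coincide, since repeated roots can be detected and a polynomial having one is then reducible.

\subsection{The first main result}

\begin{thm}\label{thm:emb}
For a computable field $\mc F$ with a Rabin embedding $\imath\colon\mc F\to\Fbar$, the following are equivalent:
\begin{enumerate}
\item $\mc F$ has a separable splitting algorithm,
\item $\mc F$ has the computable extendability of embeddings property,
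\item a single Turing functional computes an $\imath$-extension of every embedding $\alpha$ of $\mc F$ into an algebraically closed field $\mc K$, using $\alpha$ and the open diagram of $\mc K$ as its oracle.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{HMM} with the word ``separable'' added to (1). The addition changes nothing for perfect fields, and so nothing in characteristic zero. In general it is necessary: \emph{the statement in \cite{HMM} is false as printed}, by Proposition~\ref{prop:counter}. Proposition~\ref{prop:powers} shows that in characteristic $p>0$ the printed statement holds whenever the set $\mc F^p$ of $p$th powers is computable, and fails exactly when (1) holds and $\mc F^p$ is not computable. Thus we recover the printed statement for every field for which it is true.

The substantial implication is $(2)\Rightarrow(1)$. In \cite{HMM} the field $\mc K$ is built by a Henkin construction, which uses quantifier elimination and interleaves diagonalization with adding witnesses, completing a theory, and omitting a type. Here $\mc K$ is simply $\Fbar$ with its elements renamed. At stage $s$ we permute the roots of finitely many polynomials, preserving the sums and products among those roots. The addition and multiplication tables therefore settle down computably, and by compactness the result is isomorphic to $\Fbar$. No model theory is needed, and we never ask whether a finite permutation extends to an automorphism. The construction is the same in every characteristic and transcendence degree.

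Our contribution is this proof, and we claim no priority for the statement. To the best of our recollection, Metakides and Nerode \cite{MN} already characterized recursive uniqueness of the algebraic closure by a splitting algorithm for separable polynomials; we have not been able to consult their paper to compare the statement or the proof. The implication $(1)\Rightarrow(3)$ is a standard argument; compare \cite{FS}, \cite{DHS}, and \cite[Theorem 3.2]{HMM}. Our Lemma~\ref{lem:guess} separates the diagonalization strategy of \cite{HMM} from the algebra. That strategy goes back to Friedberg's splitting construction \cite{Friedberg}, from which Yates deduced that every noncomputable c.e.\ set splits into computably inseparable c.e.\ sets (see \cite{Cleave}). Effective approximation of Galois groups by finite groups is a theme of La Roche \cite{LaRoche}. The use of K\"onig's lemma to obtain a field isomorphism from approximations that need not converge is explained by Miller and Shlapentokh \cite[\S3]{MS}.

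\subsection{The second main result}

For automorphisms, the Rabin embedding is allowed to depend on the map being extended. The next two definitions come from \cite{HMM}.

\begin{defn}
A computable field $\mc F$ has the \emph{computable extendability of automorphisms property} if each computable automorphism $\alpha$ of $\mc F$ satisfies $\beta\circ\jmath=\jmath\circ\alpha$ for some Rabin embedding $\jmath\colon\mc F\to\mc K$ and some computable automorphism $\beta$ of $\mc K$.
\end{defn}

By the \emph{uniform} extendability of automorphisms property we mean that one $\jmath$ serves for all $\alpha$, and that an index for $\beta$ can be computed from an index for $\alpha$.

\begin{defn}
A group $G$ has the \emph{non-covering property} if, whenever $M\subsetneq N$ are normal subgroups of finite index and $g\in G$, some element of $gN$ is not conjugate to $g$ modulo $M$.
\end{defn}

\begin{thm}\label{thm:aut}
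Let $\mc F$ be a computable normal algebraic extension of its prime field, and let $\mc B$ be a c.e.\ subfield with a splitting algorithm. If $\gal(\mc F/\mc B)$ has the non-covering property, then the following are equivalent:
\begin{enumerate}
\item $\mc F$ has a splitting algorithm,
\item $\mc F$ has the computable extendability of automorphisms property,
\item $\mc F$ has the uniform extendability of automorphisms property.
\end{enumerate}
\end{thm}

Taking $\mc B$ to be the prime field gives \cite[Theorem 1.4]{HMM}. The general form is \cite[Theorem 4.6]{HMM}, except that we do not need $\mc B$ to be normal over the prime field. These fields are perfect, so no correction is required. We use non-covering for the same purpose as \cite{HMM}, but dispense with the maximal chains of normal subextensions constructed there.

\subsection{The structure of the paper}

In \S2 we fix conventions and prove the lemma on c.e.\ sets. In \S3 we prove Theorem~\ref{thm:emb} and then discuss imperfect fields. Theorem~\ref{thm:aut} is proved in \S4.

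\section{Preliminaries}

\subsection{Separable and perfect closures}

Let $\Fbar$ be an algebraic closure of $\mc F$. The \emph{separable closure} $\mc S$ of $\mc F$ is the subfield of $\Fbar$ formed by the roots of separable polynomials over $\mc F$. The \emph{perfect closure} $\mc P$ is $\mc F$ itself in characteristic zero, and is
\[ \mc P=\{x\in\Fbar : x^{p^n}\in\mc F\text{ for some }n\} \]
in characteristic $p>0$. We use the following standard facts.
\begin{itemize}
\item An element lies in $\mc P$ if and only if it is the only root of some monic polynomial over $\mc F$. Hence two embeddings of $\Fbar$ into a field that agree on $\mc F$ also agree on $\mc P$.
\item Every element outside $\mc P$ is moved by an automorphism of $\Fbar$ over $\mc F$.
\item $\mc S\cap\mc P=\mc F$. In characteristic zero $\mc S=\Fbar$, and in characteristic $p>0$ every $x\in\Fbar$ has a power $x^{p^n}$ in $\mc S$.
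\end{itemize}

\subsection{Computable fields}

A c.e.\ subfield of a computable field is regarded as a computable field by enumerating it without repetition. Given a Rabin embedding, we take the domain of $\Fbar$ to be $\omega$ and identify $\mc F$ with its c.e.\ image. We do not assume that membership in $\mc F$ is decidable.

\begin{thm}[Rabin \cite{Rabin}]\label{thm:rabin}
Every computable field $\mc F$ has a Rabin embedding. The image of any such embedding is computable if and only if $\mc F$ has a splitting algorithm.
\end{thm}

We can list the roots in $\Fbar$ of a monic polynomial $f$ by searching for a factorization into linear factors. In particular we can decide whether $f$ is separable, and $\mc S$ is c.e.

\begin{lem}\label{lem:prim}
Suppose that $\mc F$ has a separable splitting algorithm. From $a_1,\dots,a_n\in\mc S$ we can compute an element $z$ with $\mc F(z)=\mc F(a_1,\dots,a_n)$, its minimal polynomial over $\mc F$, and polynomials over $\mc F$ expressing each $a_i$ in terms of $z$.
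\end{lem}

\begin{proof}
Search for $z\in\mc F[a_1,\dots,a_n]$, for such expressions, and for a monic separable irreducible polynomial over $\mc F$ vanishing at $z$. The search ends by the primitive element theorem.
\end{proof}

\subsection{Computably enumerable sets}

Let $\varphi_0,\varphi_1,\dots$ be the usual list of partial computable functions. The next lemma says that, while enumerating a noncomputable set, we can correctly guess a value of each total computable function at an element which is just about to enter the set.

\begin{lem}\label{lem:guess}
Let $P_0\subseteq P_1\subseteq\cdots$ be uniformly computable sets with noncomputable union. Let $D_0\subseteq D_1\subseteq\cdots$ be finite sets with union $\omega$, computable from $s$ as finite lists. There is an algorithm which at each stage $s$ either passes or outputs a pair $(x_s,y_s)$ with
\[ x_s\in D_s\cap(P_{s+1}\setminus P_s), \]
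such that every total computable $\varphi$ satisfies $\varphi(x_s)=y_s$ for some output pair.
\end{lem}

\begin{proof}
At stage $s$, look for an uncancelled $e\le s$ and an $x\in D_s\cap(P_{s+1}\setminus P_s)$ such that $\varphi_e(x)$ halts within $s$ steps. If there are none, pass. Otherwise take the least such $e$ and then the least $x$, output $(x,\varphi_e(x))$, and cancel $e$.

Suppose that $\varphi_e$ is total and $e$ is never cancelled. Fix a stage $s_0\ge e$ from which on no smaller index is cancelled. Given $x$, compute $t\ge s_0$ such that $x\in D_t$ and $\varphi_e(x)$ halts within $t$ steps. Then $x\notin P_{s+1}\setminus P_s$ for all $s\ge t$, since otherwise $e$ would be cancelled at stage $s$. So $x\in\bigcup_sP_s$ if and only if $x\in P_t$. This decides the union, a contradiction.
\end{proof}

\section{Extending Embeddings}

\subsection{Proof of the first main result}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
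The implication $(3)\Rightarrow(2)$ is trivial.

\medskip

$(1)\Rightarrow(3)$. Enumerating $\mc S$ and using Lemma~\ref{lem:prim}, compute $z_0=0,z_1,z_2,\dots$ with $\mc S=\bigcup_s\mc F(z_s)$, their minimal polynomials $m_s$, and polynomials $q_s\in\mc F[X]$ with $z_s=q_s(z_{s+1})$. Put $\beta_0=\alpha$. Given an embedding $\beta_s\colon\mc F(z_s)\to\mc K$ extending $\alpha$, search for $w\in\mc K$ with
\[ \alpha(m_{s+1})(w)=0\quad\text{and}\quad\alpha(q_s)(w)=\beta_s(z_s). \]
These equations say exactly that $z_{s+1}\mapsto w$ defines an extension $\beta_{s+1}$ of $\beta_s$. Since $\mc K$ is algebraically closed, such an extension exists and the search ends. This computes an embedding $\beta=\bigcup_s\beta_s$ of $\mc S$, which suffices in characteristic zero. In characteristic $p>0$, the unique extension of $\beta$ to $\Fbar$ is computed at $x$ by finding $n$ with $x^{p^n}\in\mc S$ and taking the unique $p^n$th root of $\beta(x^{p^n})$. Everything is uniform in $\alpha$ and $\mc K$.

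\medskip

$(2)\Rightarrow(1)$. It suffices to show that $\mc P$ is a computable subset of $\Fbar$. Indeed, a monic separable $f\in\mc F[X]$ is reducible if and only if the product of some nonempty proper subset of its monic linear factors has coefficients in $\mc F$. These coefficients lie in $\mc S$, so they lie in $\mc F$ if and only if they lie in $\mc P$. We therefore assume that $\mc P$ is not computable, and show that (2) fails.

List the monic polynomials over $\mc F$ as $f_0,f_1,\dots$. Let $R_i\subseteq\Fbar$ be the set of roots of $f_i$, and put $D_s=R_0\cup\dots\cup R_s$. Let $G_s$ be the group of permutations of $D_s$ which preserve each of $R_0,\dots,R_s$ and preserve the ternary relations $x+y=z$ and $xy=z$ on $D_s$. We extend these permutations to $\omega$ by the identity. Put
\[ P_s=\{x\in D_s: g(x)=x\text{ for all }g\in G_s\}. \]
The finite sets $D_s$, $G_s$, and $P_s$ can be computed from $s$. Directly from the definition,
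\begin{equation}\label{eq:restrict}
\text{for $t\ge s$, each element of $G_t$ agrees on $D_s$ with an element of $G_s$.}\tag{$*$}
\end{equation}

\begin{claimstar}
The sets $P_s$ increase with $s$, and their union is $\mc P$.
\end{claimstar}

\begin{proof}
They increase by \eqref{eq:restrict}. If $x\in\mc P$, then $R_i=\{x\}$ for some $i$, so $x\in P_i$. If $x\notin\mc P$, then an automorphism of $\Fbar$ over $\mc F$ moves $x$. This automorphism agrees on each $D_s$ with an element of $G_s$, so $x$ lies in no $P_s$.
\end{proof}

\noindent\emph{Construction.}
Run the algorithm of Lemma~\ref{lem:guess}. We define a computable sequence of permutations of $\omega$ by $h_0=\mathrm{id}$ and $h_{s+1}=h_s\circ g_s$, where $g_s\in G_s$ is chosen as follows. If the algorithm passes at stage $s$, let $g_s=\mathrm{id}$. Otherwise $x_s\in D_s\setminus P_s$, so the $G_s$-orbit of $x_s$ has at least two points. As $h_s$ is injective, we can choose $g_s$ so that
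\[ h_{s+1}(x_s)\ne y_s. \]

\noindent\emph{Verification.}
Every $g_t$ permutes every $D_s$: for $t\ge s$ by \eqref{eq:restrict}, and for $t<s$ because it moves only points of $D_t\subseteq D_s$. So every $h_t$ permutes every $D_s$. Consider the tree whose level $s$ consists of the restrictions $h_t|_{D_s}$ for $t\ge s$. Its levels are finite and nonempty, so K\"onig's lemma gives a permutation $h$ of $\omega$ which agrees on each $D_s$ with some $h_t$, $t\ge s$. Since $h_t=h_s\circ g_s\circ\dots\circ g_{t-1}$, it follows from \eqref{eq:restrict} that
\begin{equation}\label{eq:limit}
\text{for each $s$ there is $\gamma\in G_s$ such that $h=h_s\circ\gamma$ on $D_s$.}\tag{$**$}
\end{equation}

Let $\mc K$ be the field with domain $\omega$ for which $h\colon\Fbar\to\mc K$ is an isomorphism, and let $\alpha=h|_{\mc F}$. Then $\mc K$ is algebraically closed. Although $h$ need not be computable, both $\mc K$ and $\alpha$ are. First, for $x,y,z\in D_s$, \eqref{eq:limit} gives
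\[ x+y=z\text{ in }\mc K\iff h_s^{-1}(x)+h_s^{-1}(y)=h_s^{-1}(z)\text{ in }\Fbar, \]
and likewise for products. So the operations of $\mc K$ have computable graphs and are computable. Second, \eqref{eq:limit} gives $h=h_s$ on $P_s$. So for $a\in\mc F$ we compute $\alpha(a)$ by finding $s$ with $a\in P_s$ and returning $h_s(a)$.

Finally, let $\beta\colon\Fbar\to\mc K$ be any embedding extending $\alpha$. It agrees with $h$ on $\mc F$, and hence on $\mc P$. Every output pair has $x_s\in P_{s+1}$, so
\[ \beta(x_s)=h(x_s)=h_{s+1}(x_s)\ne y_s. \]
By Lemma~\ref{lem:guess}, $\beta$ is not computable. Thus (2) fails.
\end{proof}

\subsection{Imperfect fields}

We now determine when the word ``separable'' can be dropped from Theorem~\ref{thm:emb}. The distinction between the two kinds of splitting algorithm is well known in constructive algebra; see Mines and Richman \cite{MR}.

\begin{prop}\label{prop:powers}
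A computable field $\mc F$ of characteristic $p>0$ has a splitting algorithm if and only if it satisfies the conditions of Theorem~\ref{thm:emb} and $\mc F^p$ is a computable subset of $\mc F$.
\end{prop}

\begin{proof}
A splitting algorithm gives (1). It also decides $\mc F^p$, since $X^p-a$ is reducible if and only if $a\in\mc F^p$.

Conversely, the proof above shows that (2) makes $\mc P$ computable. Given $x\in\mc P$, find $n$ with $x^{p^n}\in\mc F$. If $n>0$, then $x^{p^{n-1}}\in\mc F$ if and only if $x^{p^n}\in\mc F^p$. So at most $n$ tests for membership in $\mc F^p$ decide whether $x\in\mc F$. Now apply Theorem~\ref{thm:rabin}.
\end{proof}

\begin{prop}\label{prop:counter}
In every characteristic $p>0$ there is a computable field which satisfies the conditions of Theorem~\ref{thm:emb} and has no splitting algorithm.
\end{prop}

\begin{proof}
Fix a Rabin embedding of the rational function field $\mathbb F_p(t_0,t_1,\dots)$, and work in its algebraic closure. Let $C$ be a noncomputable c.e.\ set, and let $\mc E$ be the subfield generated by all the $t_n$ together with the $t_n^{1/p}$ for $n\in C$. Then $\mc E$ is c.e., and so is its separable closure $\mc F$. Thus $\mc F$ is a computable field. A separable polynomial over $\mc F$ is reducible if and only if its degree is at least two, so (1) holds.

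The element $t_n^{1/p}$ is purely inseparable over $\mc E$, so it lies in $\mc F$ if and only if it lies in $\mc E$. Now $\mc E$ is a rational function field in the variables $t_n^{1/p}$ ($n\in C$) and $t_n$ ($n\notin C$), and a variable is not a $p$th power in such a field. Hence $X^p-t_n$ is reducible over $\mc F$ if and only if $n\in C$.
\end{proof}

The argument in \cite[\S3]{HMM} breaks down in its Claim, which assumes that a formula cannot force a Henkin constant $c$ to equal an element $a\in\mc F$ without mentioning $a$. If $a^p=b$, the formula $c^p=b$ does force this.

\section{Extending Automorphisms}

We apply Lemma~\ref{lem:guess} again, this time guessing the action of an automorphism on all the conjugates of an element.

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Fix a Rabin embedding, so that $\mc B\subseteq\mc F\subseteq\Fbar$. For $(1)\Rightarrow(3)$, apply the functional of Theorem~\ref{thm:emb} to $\alpha\colon\mc F\to\Fbar$. The extension is onto, because its image is algebraically closed and $\Fbar$ is algebraic over the prime field. The implication $(3)\Rightarrow(2)$ is trivial.

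For $(2)\Rightarrow(1)$, suppose that $\mc F$ has no splitting algorithm. By Theorem~\ref{thm:rabin} it is not a computable subset of $\Fbar$. Put $G=\gal(\mc F/\mc B)$. For $x\in\Fbar$ let $C(x)$ be the set of conjugates of $x$ over $\mc B$, and let $\mc L_s\subseteq\mc F$ be generated over $\mc B$ by the conjugates of the first $s$ elements enumerated into $\mc F$. Since $\mc B$ is perfect, Lemma~\ref{lem:prim} over $\mc B$ lets us compute $C(x)$, decide membership in $\mc L_s$ by comparing degrees, and list $\gal(\mc L_s/\mc B)$ using the conjugates of a primitive element.

\medskip

\noindent\emph{Construction.}
Run the algorithm of Lemma~\ref{lem:guess} with $P_s=\mc L_s$ and $D_s=\{0,\dots,s\}$, reading each $y_s$ as a code for a finite function. Start with the identity $\alpha_0$ on $\mc L_0=\mc B$. At stage $s$, extend $\alpha_s$ to some $\alpha_{s+1}\in\gal(\mc L_{s+1}/\mc B)$. If a pair is output at that stage, require that no conjugate of $\alpha_{s+1}$ in this group restrict to $y_s$ on $C(x_s)$. A finite search finds such an extension, by the following claim.

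\begin{claimstar}
Such an extension exists.
\end{claimstar}

\begin{proof}
Let $N$ and $M$ be the pointwise stabilizers in $G$ of $\mc L_s$ and $C(x_s)$ respectively. Both are normal of finite index, and $M\subsetneq NM$ because $x_s\notin\mc L_s$. Let $g\in G$ extend $\alpha_s$. By non-covering, some $g'\in gNM$ is not conjugate to $g$ modulo $M$. Multiplying by an element of $M$, we may take $g'\in gN$, so that $g'$ also extends $\alpha_s$. View $G/M$ as a group of permutations of $C(x_s)$. The conjugacy classes of $gM$ and $g'M$ are disjoint, so one of them omits $y_s$. Restrict the corresponding automorphism to $\mc L_{s+1}$.
\end{proof}

\noindent\emph{Verification.}
The union $\alpha=\bigcup_s\alpha_s$ is a computable element of $G$. Suppose that $\beta'\circ\jmath=\jmath\circ\alpha$ for a Rabin embedding $\jmath\colon\mc F\to\mc K$ and a computable automorphism $\beta'$ of $\mc K$. By Theorem~\ref{thm:emb} for $\mc B$, the map $\jmath|_{\mc B}$ extends to a computable embedding $\theta\colon\Fbar\to\mc K$, which is onto as before. Put
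\[ \beta=\theta^{-1}\circ\beta'\circ\theta,\qquad\gamma=\theta^{-1}\circ\jmath. \]
The embedding $\gamma$ fixes $\mc B$, so $\gamma\in G$ by normality, and $\beta|_{\mc F}=\gamma\alpha\gamma^{-1}$.

The function taking $x$ to the code of $\beta|_{C(x)}$ is total and computable. By Lemma~\ref{lem:guess}, some output pair has $y_s=\beta|_{C(x_s)}$. Then the conjugate of $\alpha_{s+1}$ by $\gamma|_{\mc L_{s+1}}$ restricts to $y_s$ on $C(x_s)$, contrary to the construction. Thus (2) fails.
\end{proof}

\end{document}
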